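\documentclass[11pt]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{A short proof of the minimum codegree threshold for $K_4^-$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K_4^-$ for the $3$-uniform hypergraph consisting of three edges on four vertices. Han, Lo, Treglown and Zhao proved that, for large $n$ divisible by $4$, minimum codegree $n/2-1$ forces a $K_4^-$-factor in an $n$-vertex $3$-uniform hypergraph. This bound is sharp. We give a short, self-contained proof of their theorem. It treats the extremal and non-extremal cases with the same absorbing set, and the only result it quotes is Mantel's theorem.
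\end{abstract}

\maketitle

\begin{center}
MSC2020: 05C35, 05C65, 05C70.

Keywords: Tiling, Hypergraphs, Codegree, Absorbing method.
\end{center}

\section{Introduction}

An \emph{$F$-factor} in a hypergraph $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$. For graphs, the Hajnal--Szemer\'edi theorem~\cite{hs} gives the least minimum degree that forces a $K_r$-factor. For a $3$-uniform hypergraph (a \emph{$3$-graph}) $H$, a natural parameter is the \emph{minimum codegree} $\delta_2(H)$, the largest $d$ such that every pair of vertices lies in at least $d$ edges. When $|V(F)|$ divides $n$, let $\delta(n,F)$ be the least $d$ for which $\delta_2(H)\ge d$ forces an $F$-factor in an $n$-vertex $3$-graph $H$.

For large $n$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} found this threshold when $F$ is a single edge. Few exact values are known when $F$ is not tripartite. Keevash and Mycroft~\cite{KM} settled the complete $3$-graph on four vertices, and Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} settled the generalised triangle. The survey~\cite{Zhao} gives further background.

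This paper concerns $K_4^-$, which consists of three edges on four vertices. Lo and Markstr\"om~\cite{LoMa} showed that $n/2-1\le\delta(n,K_4^-)\le n/2+o(n)$. For the lower bound, split $n\in4\mathbb N$ vertices into sets $A$ and $B$, where $|B|\in\{n/2-1,n/2\}$ is not divisible by $3$. Take as edges the triples with $0$ or $2$ vertices in $B$. The codegrees are $|A|-2$, $|B|-1$ and $|A|$, and the least of these is $n/2-2$. Every copy of $K_4^-$ has $0$ or $3$ vertices in $B$, so there is no $K_4^-$-factor. Han, Lo, Treglown and Zhao~\cite{HLTZ} proved that this example is optimal for large $n$, as conjectured in~\cite{LoMa}.

\begin{theorem}[\cite{HLTZ}]\label{main}
For all sufficiently large $n\in4\mathbb N$, every $3$-graph $H$ of order $n$ with $\delta_2(H)\ge n/2-1$ has a $K_4^-$-factor. Hence $\delta(n,K_4^-)=n/2-1$ for these $n$.
\end{theorem}

The proof in~\cite{HLTZ} is the only one we know of. Its core is a long analysis showing that a $3$-graph far from the example above has an absorbing set. It also uses a matching theorem of Keevash and Mycroft~\cite{KM}, a flag algebra bound of Baber and Talbot~\cite{BT}, supersaturation, an absorbing lemma from~\cite{LM1}, and a theorem of Daykin and H\"aggkvist~\cite{DH}. We give a much shorter proof that needs none of these results. We still use the absorbing method of~\cite{rrs2}, in the lattice-based form due to Han~\cite{Han}. However, we invoke no general tiling theorem such as those of~\cite{HT,Lang}, and we prove everything we use except Mantel's theorem.

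Section~\ref{sec:proof} outlines the argument, compares it with earlier work, and reduces Theorem~\ref{main} to five lemmas. Section~\ref{sec:useful} contains two preliminary results. The five lemmas are proved in Sections~\ref{sec:almost}--\ref{sec:ext}.

\section{Notation and proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Notation}
Let $H$ be a $3$-graph of order $n$. We abbreviate $\{x_1,\dots,x_k\}$ to $x_1\cdots x_k$ and $S\cup\{v\}$ to $S+v$. For $S\subseteq V(H)$, we write $e(S)$ for the number of edges inside $S$, and $H-S$ for the $3$-graph obtained by deleting $S$. The \emph{neighbourhood} $N(p)$ of a pair $p$ is the set of vertices $v$ for which $p+v$ is an edge. Put $N(p,S):=N(p)\cap S$ and $\deg(p,S):=|N(p,S)|$. For disjoint sets $A$ and $B$, an \emph{$AAB$-edge} is an edge with two vertices in $A$ and one in $B$.

A \emph{tile} is a $4$-set spanning at least three edges, and a \emph{tiling} is a family of disjoint tiles. A set \emph{has a factor} if it is the union of a tiling. For a triple $T$, let $L(T)$ be the set of vertices $v$ such that $T+v$ is a tile. Let $f_T(v)$ be the number of pairs $p\subset T$ with $v\in N(p)$. Then
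\begin{equation}\label{eq:f}
\sum_{v\in V(H)}f_T(v)\ge3\delta_2(H),\qquad\text{and if $T$ is an edge, then $f_T(v)\le1$ for all $v\notin L(T)$.}
\end{equation}

A \emph{connector} for distinct vertices $u,v$ is a set $S\subseteq V(H)\setminus\{u,v\}$ such that $S+u$ and $S+v$ both have factors. We call $u$ and $v$ \emph{$t$-close} if, for every set $W$ of at most $n/t$ vertices, they have a connector of size at most $t$ that is disjoint from $W$. Such vertices are also $t'$-close for all $t'\ge t$. A set is \emph{$t$-closed} if every two of its vertices are $t$-close.

A partition of $V(H)$ into classes of size at least two is \emph{rigid} if the classes of three vertices of a tile determine the class of the fourth. That is, whenever $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$ are tiles and $x_i,y_i$ share a class for each $i\le3$, the vertices $x_4,y_4$ also share a class.

As usual, $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$. The constants $C$ and $t$ are positive integers, and logarithms are natural.

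\subsection{Overview of the proof of Theorem~\ref{main}}
There are three steps.

\begin{itemize}
\item \textbf{Step 1 (Partition).} After deleting a small set $X$, we obtain a rigid partition into closed classes. We show that it has either one class $A$, or two classes $A,B$ with no $AAB$-edge. In the first case put $B:=\emptyset$. In both cases every remaining tile has $0$ or $3$ vertices in $B$.
\item \textbf{Step 2 (Divisibility).} We cover $X$ by tiles so that the number of uncovered vertices of $B$ is a multiple of $3$.
\item \textbf{Step 3 (Tiling and absorbing).} We set aside an absorbing set, tile all but a bounded number of the other vertices, and absorb what is left.
\end{itemize}

The main saving is in Step~1. In~\cite{HLTZ}, closed classes are merged by counting `bridges' between them in a series of cases. We instead put into $X$ a set that meets all tiles of rare types. Rigidity then holds without exceptions, and rigid partitions can be classified using one quadratic inequality and an examination of the smallest class. The second saving is a direct exchange argument for the almost perfect tiling. Finally, Step~3 also works when there are two classes, so the extremal case reduces to Step~2.

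Several ingredients come from earlier work. Connectors and closed sets are due to Lo and Markstr\"om~\cite{LoMa,LM1}, though our variant never requires connectors to be counted. Rigidity is a form of the transferral-free condition of~\cite{KM}, and Step~2 corresponds to solubility in~\cite{KKM}. Section~\ref{sec:part} combines the partitioning and merging arguments of~\cite{Han} and~\cite[Section~5]{HLTZ}, and the individual absorbers in Section~\ref{sec:abs} are those of~\cite{Han}. Section~\ref{sec:almost} builds on the weighted families of tiles and edges in~\cite{LoMa} and on a switching argument for matchings from~\cite{Han2}. Claim~\ref{cl:parity} is a shortened form of the parity-breaking argument in~\cite[Section~6]{HLTZ}.

\subsection{Proof of Theorem~\ref{main}}
The first four lemmas need only an approximate codegree condition. We begin with the almost perfect tiling.

\begin{lemma}\label{lem:almost}
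Let $1/n\ll1/C\ll\gamma\ll1$. Every $3$-graph $H$ of order $n$ with $\delta_2(H)\ge(1/2-\gamma)n$ has a tiling that misses at most $C$ vertices.
\end{lemma}

The next two lemmas carry out Step~1.

\begin{lemma}\label{lem:part}
Let $1/n\ll1/C\ll\gamma\ll1$, and suppose that $H$ has order $n$ and $\delta_2(H)\ge(1/2-\gamma)n$. There are an integer $t$ with $1/\gamma\le t\le C$ and a set $X$ with $|X|\le n/(10t)$ such that $H-X$ has a rigid partition whose classes are $t$-closed in $H$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $1/n\ll\gamma\ll1$, and suppose that $H$ has order $n$ and $\delta_2(H)\ge(1/2-\gamma)n$. A rigid partition of $H$ with more than one class has exactly two classes, each of size greater than $n/5$. They can be labelled $A,B$ so that every tile has $0$ or $3$ vertices in $B$ and there is no $AAB$-edge.
\end{lemma}

Our absorbing lemma allows for one class or two.

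\begin{lemma}\label{lem:abs}
Let $1/n\ll1/t,1/C,\gamma$ with $\gamma\ll1$, and suppose that $H$ has order $n$ and $\delta_2(H)\ge(1/2-\gamma)n$. Let $A,B$ be a partition of $V(H)$ into $t$-closed sets, with either $B=\emptyset$ or $|A|,|B|\ge n/6$. Suppose that every tile has $0$ or $3$ vertices in $B$. Then there is a set $W$ with $|W|\le\log^5n$ such that $W\cup U$ has a factor whenever $U\subseteq V(H)\setminus W$ satisfies
\[
|U|\le C,\qquad |W\cup U|\equiv0\pmod4,\qquad |(W\cup U)\cap B|\equiv0\pmod3.
\]
\end{lemma}

The exact codegree condition is needed only for Step~2.

\begin{lemma}\label{lem:ext}
Let $1/n\ll\gamma\ll1$ with $n\in4\mathbb N$, and suppose that $H$ has order $n$ and $\delta_2(H)\ge n/2-1$. Let $A,B,X$ be a partition of $V(H)$ with $|A|,|B|\ge2$ and $|X|\le\gamma n$, and suppose that there is no $AAB$-edge. Then some tiling $\M$ of at most $|X|+2$ tiles covers $X$ and satisfies $|B\setminus V(\M)|\equiv0\pmod3$.
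\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $1/n\ll1/C\ll\gamma\ll1$. Each subhypergraph considered below is obtained from $H$ by deleting at most $\gamma n-1$ vertices, and so has minimum codegree at least $(1/2-\gamma)n$.

Lemma~\ref{lem:part} gives $t$, $X$ and a rigid partition of $H-X$. If there is just one class $A$, put $B:=\emptyset$ and cover $X$ greedily by a tiling $\M$ of at most $|X|$ tiles, using Proposition~\ref{prop:basic}(iii) below. Otherwise take $A,B$ from Lemma~\ref{lem:rigid}, applied to $H-X$, and take $\M$ from Lemma~\ref{lem:ext}. In both cases
\[
|V(\M)|\le4|X|+8\le n/(2t)\le\gamma n/2.
\]
Hence $A':=A\setminus V(\M)$ and $B':=B\setminus V(\M)$ are $2t$-closed in $H':=H-V(\M)$, and either $B'=\emptyset$ or $|A'|,|B'|\ge n/6$. Moreover $3$ divides $|B'|$, and every tile of $H'$ has $0$ or $3$ vertices in $B'$.

Apply Lemma~\ref{lem:abs} to $H'$ to obtain $W$. By Lemma~\ref{lem:almost}, $H'-W$ has a tiling $\M'$ whose set $U$ of uncovered vertices has size at most $C$. The set $W\cup U$ arises from $V(H')$ by removing disjoint tiles, so it satisfies both congruences in Lemma~\ref{lem:abs}. It therefore has a factor, which together with $\M$ and $\M'$ gives a $K_4^-$-factor of $H$.
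\end{proof}

\section{Useful results}\label{sec:useful}

We first record some consequences of~\eqref{eq:f}. Part~(i) was observed in~\cite{LoMa}.

\begin{proposition}\label{prop:basic}
Let $1/n\ll\gamma\ll1$, and suppose that $H$ has order $n$ and $\delta_2(H)\ge(1/2-\gamma)n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every edge $T$ satisfies $|L(T)|\ge(1/4-3\gamma/2)n$.
\item If $T$ is an edge and $L(T)\subseteq Y$, then $\deg(p,Y)\ge(1/2-3\gamma)n-|Y|$ for each pair $p\subset T$.
\item If $|W|\le n/5$, then any two vertices outside $W$ lie in a tile disjoint from $W$.
\item Every vertex lies in $L(T)$ for at least $\frac19\binom n3$ triples $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an edge $T$, the sum in~\eqref{eq:f} is at most $n+2|L(T)|$, which gives~(i). In~(ii), the sum is at most $(n-|Y|)+2|Y|+\deg(p,Y)$. For~(iii), given $u$ and $v$, choose $x\in N(uv)\setminus W$ and then a vertex of $L(uvx)\setminus W$. For~(iv), given $v$, there are at least $(n-1)(1/2-\gamma)(1/4-3\gamma/2)n^2\ge n^3/9$ ways to choose $u\ne v$, $x\in N(uv)$ and $y\in L(uvx)$. Each triple $uxy$ arises at most six times.
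\end{proof}

By~\eqref{eq:f}, a $3$-graph of order $m$ with minimum codegree above $m/3$ contains a tile. We need a slightly better bound. This follows from work of Mubayi~\cite{Mu}, and the optimal constant is $1/4$ by a computer-assisted theorem of Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV}. We give a direct proof of the version we need.

\begin{lemma}\label{lem:turan}
Let $1/m\ll c\ll1$. Every $3$-graph $H$ of order $m$ with $\delta_2(H)\ge\delta:=(1/3-c)m$ contains a tile.
\end{lemma}

\begin{proof}
Suppose not. Then, for each vertex $v$, the pairs that form an edge with $v$ make up a triangle-free graph $G_v$ on $V(H)$. By the codegree condition and Mantel's theorem, every set $Z$ satisfies
\begin{equation}\label{eq:mantel}
\sum_{v}e(G_v[Z])\ge\delta\binom{|Z|}2\qquad\text{and}\qquad e(G_v[Z])\le\frac{|Z|^2}4\quad\text{for all }v.
\end{equation}

Call a $4$-set \emph{lonely} if it spans exactly one edge. By~\eqref{eq:f}, each edge lies in at most $m-3\delta=3cm$ lonely sets, so there are at most $cm^4/2$ of them. Hence all but at most $m/10$ vertices lie in at most $20cm^3$ lonely sets. Call these vertices \emph{good}. If $T$ is an edge inside $N(xy)$, then $T+x$ is lonely, because $N(xy)$ is independent in $G_x$. Thus $e(N(xy))\le20cm^3$ whenever $x$ is good.

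Fix a good vertex $x$ and any $y\ne x$, and let $Y:=N(xy)$. For $Z=Y$, the sum in~\eqref{eq:mantel} is at least $0.16m|Y|^2$, and the vertices that are not good contribute at most $0.025m|Y|^2$. So some good vertex $u$ has $e(G_u[Y])>|Y|^2/10$. Every edge of the triangle-free graph $G_u[Y]$ has an end of degree at most $|Y|/2$. Hence some vertex $w$ has degree between $|Y|/10$ and $|Y|/2$ in this graph.

Put $Y':=N(uw)$ and $Z:=Y\cap Y'$. Then $|Z|\ge|Y|/10\ge m/40$ and $|Y\cup Y'|\ge|Y'|+|Y|/2\ge3\delta/2$. The vertices of $Y\cup Y'$ contribute at most $3e(Y)+3e(Y')\le120cm^3$ to the sum in~\eqref{eq:mantel}. Therefore
\[
0.16m|Z|^2\le\delta\binom{|Z|}2\le120cm^3+\Bigl(m-\frac{3\delta}2\Bigr)\frac{|Z|^2}4\le0.13m|Z|^2,
\]
a contradiction.
\end{proof}

\section{Almost $K_4^-$-tiling}\label{sec:almost}

We keep a stock of spare edges alongside the tiling. The weights below make it worthwhile to break a tile into three edges when the stock is low, and to spend four edges on one tile when it is high.

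\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Take $1/C\ll1/t\ll\gamma$. Choose a tiling $\M$ and a family $\E$ of $s$ disjoint edges outside $V(\M)$ so as to maximise the \emph{weight}
\[
5|\M|+s+\min\{s,t\}.
\]
Thus a tile is worth $5$, each of the first $t$ edges is worth $2$, and each further edge is worth $1$. Let $U$ be the set of vertices covered by neither $\M$ nor $\E$. Call a vertex \emph{special} if it lies in $L(T)$ for at least four edges $T\in\E$.

\begin{claim}\label{cl:special}
If $s\ge t-2$, then at least $(1/4-2\gamma)n$ tiles of $\M$ contain exactly one special vertex.
\end{claim}

\begin{proof}
We have $L(T)\subseteq V(\M)$ for each $T\in\E$, as otherwise we could trade at most two edges for a tile. No tile of $\M$ contains two special vertices, as otherwise we could trade it and two edges for two tiles. If there are $r$ special vertices, then Proposition~\ref{prop:basic}(i) gives
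\[
s(1/4-3\gamma/2)n\le\sum_{T\in\E}|L(T)|\le sr+3n.
\]
Hence $r\ge(1/4-2\gamma)n$.
\end{proof}

\begin{claim}\label{cl:s}
We have $s\le t+3$.
\end{claim}

\begin{proof}
Suppose that $s\ge t+4$, and let $S$ be the set of non-special vertices in the tiles given by Claim~\ref{cl:special}. Then $(3/4-6\gamma)n\le|S|\le3n/4$, so
\[
\delta_2(H[S])\ge(1/4-7\gamma)n\ge(1/3-10\gamma)|S|.
\]
By Lemma~\ref{lem:turan}, $S$ contains a tile $Q$. At most four tiles of $\M$ meet $Q$. Replace each of them by a tile formed from its special vertex and an edge of $\E$, using distinct edges, and then add $Q$. The weight rises by at least $5-4$, a contradiction.
\end{proof}

It now suffices to show that $|U|<3t$, since then $\M$ misses at most $6t+9\le C$ vertices. Suppose instead that $U$ contains disjoint triples $I_1,\dots,I_t$, and put $g(v):=\sum_jf_{I_j}(v)$. By maximality, $U$ contains no edge. So, by Claim~\ref{cl:s}, each pair in $U$ has at least $(1/2-2\gamma)n$ neighbours in $V(\M)$, and
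\begin{equation}\label{eq:g}
\sum_{v\in V(\M)}g(v)\ge(3/2-6\gamma)tn.
\end{equation}
A vertex $v$ with $g(v)\ge2t+2$ lies in $L(I_j)$ for two values of $j$. Hence no tile of $\M$ contains two such vertices, or we could trade it for two tiles.

Call $v$ \emph{rich} if $f_{I_j}(v)\ge1$ for at least three values of $j$. Every other vertex has $g(v)\le6$. So the sum of $g$ over a tile of $\M$ with at most two rich vertices is at most $3t+(2t+1)+12=5t+13$. Over any tile it is at most $12t$. As $|\M|\le n/4$, it follows from~\eqref{eq:g} that at least $n/30$ tiles of $\M$ contain three rich vertices.

Any three rich vertices of a tile extend to disjoint edges using pairs from $U$. If $s\le t-3$, we trade one such tile for three edges, and the weight rises by $6-5$. If $s\ge t-2$, then by Claim~\ref{cl:special} one such tile also contains a special vertex $v$. We use $v$ and an edge of $\E$ to form a new tile, and extend two rich vertices of the old tile, other than $v$, to new edges. This preserves $|\M|$ and increases $s$. Both cases contradict maximality.
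\end{proof}

\section{The absorbing lemma}

In this section we find the closed classes, determine their structure, and build the absorbing set.

\subsection{Partitioning into closed classes}\label{sec:part}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
For $1\le k\le10$, put $t_k:=10^{6(10-k)}\lceil1/\gamma\rceil$. Among any ten vertices, Proposition~\ref{prop:basic}(iv) and inclusion--exclusion give two that lie together in $L(T)$ for at least $\frac19\binom n3/\binom{10}2$ triples $T$. Each such triple is a connector, and a set of at most $n/t_{10}$ vertices meets at most $3\gamma\binom n3$ triples. So these two vertices are $t_{10}$-close.

Let $k\le10$ be largest such that there are $k$ vertices $v_1,\dots,v_k$, no two of which are $t_k$-close. Then $1\le k\le9$. Put $t:=t_{k+1}$ and $t':=t_k=10^6t$, and let $N_i$ be the set of vertices that are $t$-close to $v_i$. Any $k+1$ vertices include a $t$-close pair, so
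\[
N_1\cup\dots\cup N_k=V(H)\setminus\{v_1,\dots,v_k\}.
\]
For the same reason, $V_i:=N_i\setminus\bigcup_{j\ne i}N_j$ is $t$-closed: consider two of its vertices together with the $v_j$ for $j\ne i$.

We claim that $|N_i\cap N_j|\le n/t'$ for $i\ne j$. Otherwise, given $W$ with $|W|\le n/t'$, choose $w\in(N_i\cap N_j)\setminus W$. Choose disjoint connectors $S_i$ for $v_i,w$ and $S_j$ for $v_j,w$, each of size at most $t$ and avoiding $W\cup\{v_i,v_j\}$. Then $S_i\cup S_j\cup\{w\}$ is a connector for $v_i,v_j$. So $v_i$ and $v_j$ are $t'$-close, a contradiction.

The \emph{type} of a tile $Q\subseteq V_1\cup\dots\cup V_k$ is the vector $(|Q\cap V_i|)_{i\le k}$. There are at most $\binom{12}4=495$ types. Call a type \emph{rare} if some set of at most $2n/t'$ vertices meets every tile of that type. Let $X$ consist of one such set for each rare type, together with all vertices outside $V_1\cup\dots\cup V_k$. If some $V_i\setminus X$ is a single vertex, add that vertex to $X$ as well. Then
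\[
|X|\le(2\cdot495+36)n/t'+18\le n/(10t).
\]

It remains to show that the non-empty sets $V_i\setminus X$ form a rigid partition of $H-X$. Suppose that tiles $x_1x_2x_3x_4$ and $y_1y_2y_3y_4$ violate rigidity, with $x_4\in V_i$, $y_4\in V_j$ and $i\ne j$. They avoid $X$, so their types are not rare. Given $W$ with $|W|\le n/t'$, we may therefore replace them by tiles of the same types that are disjoint from each other and from $W$. Greedily choose disjoint connectors of size at most $t$ for the five pairs
\[
x_1y_1,\quad x_2y_2,\quad x_3y_3,\quad v_ix_4,\quad v_jy_4,
\]
avoiding $W\cup\{v_i,v_j\}$ and both tiles. Let $S$ be the union of the two tiles and the five connectors. Then $S+v_i$ has a factor: use the tile $x_1x_2x_3x_4$, and add $y_1,y_2,y_3,v_i,y_4$ to the respective connectors. By symmetry, so does $S+v_j$. Since $|S|\le5t+8\le t'$, the vertices $v_i$ and $v_j$ are $t'$-close, a contradiction.
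\end{proof}

\subsection{Rigid partitions}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
By rigidity, each set $L(T)$ lies within one class. Any two vertices of a class $Y$ lie in a common tile, and deleting a suitable one of them from this tile leaves an edge $T$. Then $L(T)\subseteq Y$, so $|Y|>n/5$ by Proposition~\ref{prop:basic}(i).

For non-empty sets $Y$ and $Z$, choose $y_1,y_2,y_3\in Y$ and $z\in Z$ uniformly and independently. Let $d(Y,Z)$ be the probability that $y_1y_2z$ is an edge. We claim that
\begin{equation}\label{eq:quad}
d(Y,Y)+3d(Y,Z)^2\le1\qquad\text{if no choice of $y_1y_2y_3z$ is a tile.}
\end{equation}
Indeed, let $E_0$ be the event that $y_1y_2y_3$ is an edge. For $1\le i\le3$, let $E_i$ be the event that $y_iy_jz$ is an edge for both $j\ne i$. Any two of these four events together yield a tile, so the events are disjoint. The first has probability $d(Y,Y)$. Each of the others has probability at least $d(Y,Z)^2$, by conditioning on $y_i,z$ and applying the Cauchy--Schwarz inequality. This proves~\eqref{eq:quad}.

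Call a class $Y$ \emph{heavy} if some tile has exactly three vertices in $Y$, and \emph{light} otherwise. Put $b_Y:=d(Y,V(H)\setminus Y)$.

\begin{claim}\label{cl:heavy}
If $Y$ is heavy, then $b_Y>1/2$. If $Y$ is light, then $b_Y<0.44$ and $|Y|>n/3$.
\end{claim}

\begin{proof}
Write $a:=d(Y,Y)$, $b:=b_Y$ and $y:=|Y|/n>1/5$. Averaging the codegrees of the pairs in $Y$ gives
\begin{equation}\label{eq:avg}
ya+(1-y)b\ge(1-1/|Y|)(1/2-\gamma)\ge0.49.
\end{equation}
If $Y$ is heavy, then by rigidity it contains no tile. So~\eqref{eq:quad} with $Z=Y$ gives $a+3a^2\le1$, whence $a<0.44$. As $y>1/5$, it follows from~\eqref{eq:avg} that $b>1/2$.

If $Y$ is light, then~\eqref{eq:quad} gives $a\le1-3b^2$. So the linear function $F(x):=x(1-3b^2)+(1-x)b$ satisfies $F(y)\ge0.49$. On the other hand,
\[
F(1/5)=\frac{1+4b-3b^2}5\le\frac7{15}\qquad\text{and}\qquad F(1/3)=\frac{1+2b-3b^2}3\le\frac49,
\]
and both bounds are below $0.49$. Since $y>1/5$, the slope $1-3b^2-b$ of $F$ is positive. Hence $b<0.44$ and $y>1/3$.
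\end{proof}

\noindent\textbf{Case 1: there are at least three classes.}
A smallest class $Y$ has $|Y|\le n/3$, so it is heavy. Take a tile with three vertices in $Y$ and one in another class $Z$. By rigidity, $L(T)\subseteq Z$ for every edge $T\subseteq Y$, and $L(T)\subseteq Y$ for every $YYZ$-edge $T$. Call a pair $p\subseteq Y$ \emph{active} if it has a neighbour in $Z$. By Proposition~\ref{prop:basic}(ii), every active pair satisfies
\[
\deg(p,Y)\ge(1/2-3\gamma)n-|Y|>0.
\]
Our tile contains an active pair, so $Y$ contains an edge $T$. The three pairs of $T$ have disjoint neighbourhoods in $Y$, because $L(T)\cap Y=\emptyset$. If $j$ of them are active, then $j((1/2-3\gamma)n-|Y|)\le|Y|$, that is,
\[
|Y|\ge\frac j{j+1}(1/2-3\gamma)n.
\]
As $L(T)$ is a non-empty subset of $Z$, we have $j\ge2$. Thus $|Y|\ge(1/3-2\gamma)n$, and so $|Z|\le n-2|Y|\le2n/5$. Proposition~\ref{prop:basic}(ii), applied to $T$ and $Z$, now shows that $j=3$. This gives $|Y|>n/3$, a contradiction.

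\medskip
\noindent\textbf{Case 2: there are two classes $A,B$.}
The average codegree of a pair with one vertex in each class is $|A|b_A+|B|b_B$. By Claim~\ref{cl:heavy}, the classes therefore cannot both be light. Say that $B$ is heavy. By rigidity, no tile has exactly $2$ or $4$ vertices in $B$.

Choose two vertices of $A$ and two of $B$, uniformly and independently. At most two of the four resulting triples are edges, so taking expectations gives $2b_A+2b_B\le2$. Hence $b_A<1/2$, and $A$ is light. Thus every tile has $0$ or $3$ vertices in $B$. An $AAB$-edge would extend to a tile with $1$ or $2$ vertices in $B$, so there is no such edge.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:abs}}\label{sec:abs}
We first find a small set $Z$ that can be used to cover any $C$ leftover vertices. We then reserve a separate absorber for each relevant $4$-subset of $Z$. Implicit constants depend on $C$ and $t$.

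There are disjoint sets $Z_1,\dots,Z_C$ of size $O(\log n)$ such that, for each $i$, every vertex of $H$ forms a tile with some triple in $Z_i$. Indeed, let $Z_i$ be the union of $\lceil10\log n\rceil$ independent, uniformly random triples avoiding $Z_1,\dots,Z_{i-1}$. By Proposition~\ref{prop:basic}(iv), a given vertex forms a tile with none of them with probability at most $(9/10)^{10\log n}<1/n$. So some choice works for all vertices. Choose a further set $Z_0\subseteq A$, disjoint from the others, with $|Z_0|=|Z_1|+\dots+|Z_C|$. Put $Z:=Z_0\cup\dots\cup Z_C$.

Call a $4$-set \emph{admissible} if it has $0$ or $3$ vertices in $B$. For each admissible $R=r_1r_2r_3r_4\subseteq Z$ in turn, we construct a set $W_R$, always avoiding $Z$ and all vertices chosen earlier. Only $O(\log^4n)$ vertices ever have to be avoided.

Take two new vertices, from $A$ if $R\subseteq A$ and from $B$ otherwise, and extend them to a tile $Q$ by Proposition~\ref{prop:basic}(iii). Since $Q$ is admissible, $|Q\cap B|=|R\cap B|$. Write $Q=q_1q_2q_3q_4$ with $q_i$ and $r_i$ in the same part. Choose disjoint connectors $S_i$ for $q_i,r_i$, each of size at most $t$, and put $W_R:=Q\cup S_1\cup\dots\cup S_4$. The sets $S_i+q_i$ show that $W_R$ has a factor. The tile $Q$ and the sets $S_i+r_i$ show that $W_R\cup R$ has one too.

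Let $W:=Z\cup\bigcup_RW_R$, so that $|W|\le\log^5n$. Suppose that $U$ is as in the lemma. Cover the $i$th vertex of $U$ by a tile using a triple in $Z_i$, and let $Z'$ be the unused part of $Z$. The set $(W\cup U)\setminus Z'$ has a factor, so $4$ divides $|Z'|$ and $3$ divides $|Z'\cap B|$. Also $|Z'\cap A|\ge|Z_0|\ge|Z'\cap B|$. Hence $Z'$ can be partitioned into admissible sets. Use a factor of $W_R\cup R$ for each $R$ in this partition, and a factor of $W_R$ for every other $R$. Together with the tiles covering $U$, these form a factor of $W\cup U$.\qed

\section{The extremal case}\label{sec:ext}

We assign each vertex of $X$ to one of the two sides, and then correct the residue modulo $3$ with at most two tiles.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $Y\in\{A,B\}$, and take distinct vertices $a\in A$ and $y\in Y$. There is no $AAB$-edge, so $N(ay)\subseteq Y\cup X$. It follows that $|A|,|B|\ge n/2-1-|X|$, and hence that $|A|,|B|\le n/2+1$. Consequently
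\begin{equation}\label{eq:full}
|Y\setminus N(ay)|\le\gamma n+2.
\end{equation}
Let $B^*$ be the set of vertices $v$ such that $\deg(va,B)\ge n/10$ for at least $n/10$ vertices $a\in A\setminus\{v\}$. Put $A^*:=V(H)\setminus B^*$. Then $A\subseteq A^*$ and $B\subseteq B^*$.

\begin{claim}\label{cl:cover}
If $|W|\le n/20$, then every vertex $v\notin W$ lies in a tile that avoids $W$ and has $0$ or $3$ vertices in $B^*$.
\end{claim}

\begin{proof}
Put $Y:=B$ if $v\in B^*$, and $Y:=A$ otherwise. At least $n/10$ vertices $a\in A$ satisfy $\deg(va,Y)\ge n/10$. For $v\in B^*$ this is the definition. For $v\in A^*$ it holds because $\deg(va,B)<n/10$ implies $\deg(va,A)\ge n/10$. Avoiding $W$, choose such a vertex $a$, then $y\in N(va,Y)$, and then $y'\in N(va,Y)\cap N(ay)$, using~\eqref{eq:full}. The tile $vayy'$ is as required.
\end{proof}

\begin{claim}\label{cl:parity}
Some tiling $\M_0$ of at most two tiles satisfies $|B^*\setminus V(\M_0)|\equiv0\pmod3$.
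\end{claim}

\begin{proof}
Call an $A^*A^*B^*$-edge \emph{crossing}. Suppose first that there are two disjoint crossing edges. By Proposition~\ref{prop:basic}(i), they extend to disjoint tiles, each with $1$ or $2$ vertices in $B^*$. By taking neither, one or both of these tiles, we can achieve any residue modulo $3$. So assume that every two crossing edges meet.

We now use the exact bound $\delta_2(H)\ge n/2-1$. If $|A^*|\le n/2$, then every pair in $A^*$ has a neighbour in $B^*$. Otherwise $|B^*|\le n/2-1$, and every pair with one vertex in each of $A^*$ and $B^*$ has a neighbour in $A^*$. In either case there is a crossing edge $T=uu'z$, with $u,u'\in A^*$ and $z\in B^*$.

Suppose that $|A^*|>n/2$. By the definition of $A^*$, some $a\in A\setminus T$ satisfies $\deg(ua,B)<n/10$ and $\deg(u'a,B)<n/10$. Choose $b\in B\setminus T$ outside $N(ua)\cup N(u'a)$. A neighbour of $ab$ in $A^*$ then gives a crossing edge disjoint from $T$, a contradiction.

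So $|A^*|\le n/2$. Each pair in $A\setminus T$ lies in a crossing edge. This edge meets $T$, and hence contains $z$. Thus $z$ and any three vertices of $A\setminus T$ form a tile with exactly one vertex in $B^*$. Since $z\in B^*$, there are eleven vertices $a\in A\setminus T$ with $\deg(za,B)\ge n/10$. For two of them, say $a$ and $a'$, there is a vertex $b\in N(za,B)\cap N(za',B)$. Then $zaa'b$ is a tile with exactly two vertices in $B^*$. We take $\M_0$ to be empty or to consist of one of these two tiles, according to the residue of $|B^*|$.
\end{proof}

Use Claim~\ref{cl:cover} to extend $\M_0$ greedily to a tiling $\M$ that covers $X$, adding at most $|X|$ tiles. Each added tile has $0$ or $3$ vertices in $B^*$. So the size of $B\setminus V(\M)=B^*\setminus V(\M)$ is divisible by $3$.
\end{proof}

\section{Concluding remarks}

Some improvement on the easy bound $m/3$, such as Lemma~\ref{lem:turan}, is implicit in Theorem~\ref{main}. Indeed, suppose that a $K_4^-$-free $3$-graph on $3n/4+1$ vertices had minimum codegree $n/4$. Add $n/4-1$ new vertices and all triples that meet them. The resulting $3$-graph would have minimum codegree $n/2-1$ but no $K_4^-$-factor, since every tile would contain a new vertex.

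We have not optimised the constants. Like the proof in~\cite{HLTZ}, ours requires $n$ to be large and does not determine $\delta(n,K_4^-)$ for small $n$.

\end{document}
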